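\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\braket}[2]{\langle #1|#2\rangle}
\newcommand{\capa}{\operatorname{cap}}

\begin{document}
\title{Quantum state matching for arbitrary regions of the Bloch sphere via pairwise nonlinear transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the task of converting an unknown qubit state into one of several reference states, according to which of several prescribed regions of the Bloch sphere contains it. In each step an ensemble of identical qubits is divided into pairs, a two-qubit gate acts on every pair, and one qubit is kept conditioned on a measurement of the other. K\'alm\'an and Kiss solved this task for two orthogonal reference states separated by a circle. We show that a periodic sequence of such steps solves it for any finite number of disjoint compact regions, of any shape and topology, with a freely chosen reference state in each. The reference states are superattractive fixed points. If the regions are a distance $\delta$ apart, a period of $O(\delta^{-2}\log\delta^{-1})$ steps suffices, and its first pass already separates them. Some regions cannot be separated in fewer than $1/(2\delta)-4$ steps. The construction rests on the fact that a single step can lower the conformal capacity of a thin ring between two regions by an absolute constant. It can be realized with one fixed CNOT gate and single-qubit filters, and it tolerates a small amount of initial noise.
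\end{abstract}
\maketitle

\section{Introduction}

Selective measurements make it possible to transform quantum states nonlinearly. In the simplest scheme two copies of a qubit state interact, one of them is measured, and the other is kept for a chosen outcome \cite{Gisin}. The ratio of the two amplitudes then undergoes a quadratic rational map, and every such map can be obtained from a suitable gate \cite{Gilyen}. The surviving qubits are again identical, so the step can be repeated. This leads to complex dynamics on the Bloch sphere \cite{Kiss2006}, which can sort states according to the attractor they approach.

We ask how far this sorting can be programmed. Suppose that several disjoint regions of the Bloch sphere are given, each with a reference state in it. Every state in a region should be driven to the reference state of that region. The regions may be disconnected, may have holes, and may surround one another. Only steps of the above kind are allowed, so at any time one holds a single ensemble of identical qubits.

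K\'alm\'an and Kiss introduced this task under the name of quantum state matching \cite{KK}. They solved it for a spherical cap and its complement, with the center of the cap and the state orthogonal to it as attractors. Their protocol was later used to test quantum processors \cite{Ortega}. Related schemes identify qutrit states from a finite list \cite{Pyshkin} or use higher-order nonlinearities \cite{Portik}.

General shapes are known to be attainable with rational maps of unrestricted degree. Lindsey approximated any Jordan curve by Julia sets \cite{Lindsey}. Bishop, Eremenko and Lazebnik approximated any two disjoint open sets with a common boundary by attracting basins \cite{BEL}, and Fisher, Hill, Lazebnik and Thompson did so for any finite number of such sets \cite{FHLT}. A map of degree $n$ can be implemented by a joint operation on $n$ copies \cite{Gilyen,Hoch}. It can also be implemented by a circuit that adds and multiplies the amplitude ratios of qubits in \emph{different} states \cite{Jiang}. Neither option is available in the pairwise scheme, which produces only compositions of quadratic maps. These compositions do not obey Runge's approximation theorem, as we show below. Compositions of quadratic polynomials can approximate univalent functions on a single disk \cite{Comerford}, but this does not separate regions.

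In this paper we prove that the pairwise scheme nevertheless solves the general matching problem, and we give polynomial upper and lower bounds on the number of steps. Our basic step is Schiffer's interior variation \cite{Schiffer}, a classical tool for extremal problems of conformal mapping. It is itself a quadratic rational map, and we apply it repeatedly with a finite amplitude. Building a complicated map from many elementary ones is also the principle of the zipper algorithm \cite{zipper}, which composes square roots to compute a conformal map.

Section~\ref{maps} introduces three elementary operations. In Sec.~\ref{matching} we combine them into a matching protocol and bound its length from both sides. Section~\ref{real} discusses the realization, the success probability and mixed inputs, and Sec.~\ref{concl} summarizes the results. Four technical derivations are given in the appendices.

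\section{Elementary nonlinear maps}
\label{maps}

We label pure states by points of the Riemann sphere,
\begin{equation}
\ket{\psi_z}=\frac{\ket0+z\ket1}{\sqrt{1+|z|^2}},\qquad \ket{\psi_\infty}=\ket1 .
\end{equation}
Distances on the sphere are distances of Bloch vectors,
\begin{equation}
\chi(z,w)=2\sqrt{1-|\braket{\psi_z}{\psi_w}|^2}\le 2|z-w| .
\end{equation}
The symbols $D(a,r)$ and $\bar D(a,r)$ denote open and closed Euclidean disks in the plane. A \emph{protocol of depth $L$} is a composition
\begin{equation}
F=q_L\circ\dots\circ q_1
\end{equation}
of rational maps of degree two. A M\"obius transformation can be absorbed into a neighboring step, so it does not add to the depth.

Protocols are subject to two restrictions. First, the two preimages of a point under $q_1$ are exchanged by a M\"obius involution $\sigma$, and $F\circ\sigma=F$. The convergence regions are therefore invariant under $\sigma$, whatever steps follow. A spherical triangle with three different angles has no such symmetry. Thus no protocol separates its entire interior from its entire exterior, and no fixed first step can serve for arbitrarily small gaps between them. A gap between the regions, and gates that depend on it, are unavoidable in general.

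Second, a protocol maps each component of the preimage of a disk onto that disk with a degree that is a power of two. Suppose that $|F(z)-z^3|\le1/8$ for $|z|\le1$. By Rouch\'e's theorem $F$ has three zeros in the unit disk, all in $\bar D(0,1/2)$. We have $|F|\le1/4$ on this smaller disk and $|F|\ge7/8$ on the unit circle. One component of $F^{-1}(D(0,1/2))$ is then mapped with degree three, which is impossible. So protocols cannot even approximate $z^3$, and one cannot obtain them by approximating an arbitrary rational map with the desired basins.

We will work with the maps
\begin{equation}
J(z)=z+\frac{\eta}{z-a},\qquad \eta\ne0 .
\label{J}
\end{equation}
To each of them we attach a \emph{working disk} $\Delta=D(a,r)$ with $|\eta|\le r^2/4$. As a bookkeeping device we define
\begin{equation}
\hat J(z)=\begin{cases}J(z),& z\notin\Delta,\\
z+\eta\,(z-a)^*/r^2,& z\in\Delta .\end{cases}
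\label{Jhat}
\end{equation}
The two expressions agree on the boundary of $\Delta$, and $\hat J(z)-z$ has Lipschitz constant at most $1/4$. Hence $\hat J$ is a homeomorphism of the plane, and
\begin{equation}
|\hat J(z)-\hat J(w)|\ge|z-w|/2 .
\label{lip}
\end{equation}
We set $\hat J(\infty)=\infty$. The physical map is $J$. Outside its working disk it acts as this homeomorphism.

\subsection{Widening a ring}
\label{widen}

A \emph{ring} $A$ is a plane domain between two disjoint Jordan curves. Its complement consists of a compact \emph{inside} $I(A)$ and an \emph{outside} $O(A)$ containing $\infty$. The ring is conformally equivalent to an annulus $1<|w|<e^M$, and its capacity is $\capa A=2\pi/M$. By Dirichlet's principle, $\capa A$ is the minimum of $\int_A|\nabla u|^2$ over locally Lipschitz functions that tend to $0$ on one boundary curve and to $1$ on the other. Thin rings have large capacity.

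In Appendix~\ref{appA} we prove that whenever $\capa A>1$, there is a map (\ref{J}) with working disk $\Delta\subset A$ such that
\begin{equation}
\capa\hat J(A)\le\capa A-\frac{\pi}{2048}.
\label{drop}
\end{equation}
After at most $652\capa A$ steps, the capacity is therefore at most $1$. All these steps are injective on the complement of the ring.

A ring of capacity at most $1$ has a small inside. Take $\zeta\in I(A)$, let $\rho$ be the largest distance from $\zeta$ to a point of $I(A)$, and let $R$ be the distance from $\zeta$ to $O(A)$. Teichm\"uller's extremal ring theorem gives $e^M\le16(1+R/\rho)$ \cite[Chap.~4]{Ahlfors}. For $M\ge2\pi$ this implies
\begin{equation}
\rho\le R/20 .
\label{teich}
\end{equation}

\subsection{Contracting an isolated set}
\label{contract}

Consider an inner set contained in $\bar D(\zeta,\rho)$ and an outer set disjoint from $D(\zeta,R)$, with $\rho\le R/20$. Put $t=R/4$, and choose $a=\zeta-t$, $\eta=t^2$ and $r=2t$. The working disk lies in $D(\zeta,R)$, and
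\begin{equation}
J(z)-J(\zeta)=\frac{(z-\zeta)^2}{z-\zeta+t}.
\label{square}
\end{equation}
The modulus of this expression is at most $5\rho^2/R$ on the inner set and at least $4R/5$ on the outer set. We recover the initial situation around the new center $J(\zeta)$, with $\rho/R$ replaced by at most $10(\rho/R)^2$. After $n$ such steps, starting from $R=R_0$, we may take
\begin{equation}
R_n=(4/5)^nR_0,\qquad \rho_n=2^{-2^n}R_n/10 .
\label{rn}
\end{equation}

\subsection{Transferring a small set}
\label{transfer}

In the same situation, let $b$ be a distant point and $\beta=|b-\zeta|$. Assume that
\begin{equation}
R\le2,\qquad \beta\ge5,\qquad \rho\le\frac{R^2}{33\beta^2}.
\label{cond}
\end{equation}
Choose $\eta=R^2/16$, $a=\zeta-\eta/(b-\zeta)$ and $r=R/2$. Then $J(\zeta)=b$ and $|\zeta-a|=R^2/(16\beta)\le R/40$, so the working disk again lies in $D(\zeta,R)$. For $|z-\zeta|\le\rho$ we have $|z-a|\ge|\zeta-a|/2$, and therefore
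\begin{align}
|J(z)-b|&=|z-\zeta|\left|1-\frac{\eta}{(z-a)(\zeta-a)}\right|\notag\\
&\le\rho\left(1+\frac{32\beta^2}{R^2}\right)\le1 .
\end{align}
A single step thus carries the inner set into $\bar D(b,1)$, while it acts on the outer set as the homeomorphism $\hat J$. This is the operation that takes a set out of a region surrounding it.

\section{Quantum state matching for arbitrary regions}
\label{matching}

We can now state the main result.

\medskip
\noindent\textbf{Matching theorem.} \emph{Fix $k\ge2$ distinct reference points $z_1,\dots,z_k$ on the sphere. Let $0<\delta\le1/2$, and let $K_j\ni z_j$ be compact sets whose mutual distances are at least $\delta$. Let $\mathcal N$ be the least number of spherical disks of radius $\delta$ that cover their boundaries. Then there is a protocol $F$ of depth}
\begin{equation}
L\le C\,\mathcal N\log\frac1\delta\le \frac{C'}{\delta^2}\log\frac1\delta
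\label{main}
\end{equation}
\emph{for which every $z_j$ is a superattractive fixed point, and whose iterates satisfy}
\begin{equation}
\chi\big(F^{(n)}(z),z_j\big)\le 2^{-2^n},\qquad z\in K_j,\quad n\ge1 .
\label{conv}
\end{equation}
\emph{The constants $C$ and $C'$ depend only on the reference points.}
\medskip

For two orthogonal reference states, a projective measurement after $n$ periods identifies the region with error probability at most $2^{-2^{n+1}}$. For general references the output is a corrected qubit. For instance, one can round a state to the nearest of the six Pauli eigenstates, provided that it is at least $\delta$ away from every tie. The boundaries have finite length in this example, so $\mathcal N=O(1/\delta)$.

The proof occupies the next two subsections. The letters $C$ and $c$ stand for positive constants that may change from line to line. In Sec.~\ref{collect} they are absolute.

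\subsection{Collecting the regions at distant points}
\label{collect}

A \emph{fence} for the sets $K_j$ is a family of rings $A_1,\dots,A_m$ with the following properties. Their closures are pairwise disjoint and lie in $D(0,1)$. The rings do not meet $K=\bigcup_jK_j$, and every point of $K$ is in the inside of some ring. Any two points from different sets $K_j$ are separated by some ring.

Suppose that a fence is given, together with target points $b_j$ satisfying $7\le|b_j|\le B$. Let $d$ be the smallest diameter of the insides $I(A_i)$, and put
\begin{equation}
S=m+\sum_{i=1}^m\capa A_i,\qquad \Lambda=\log(B/d)>1 .
\end{equation}
We construct a protocol $G$ of depth $L$ with
\begin{equation}
G(K_j)\subset\bar D(b_j,2),\qquad L\le C S\log(S+\Lambda).
\label{collected}
\end{equation}

Any two rings are either nested or exterior to each other. We number them so that $A_l\subset I(A_i)$ implies $l<i$, and define
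\begin{equation}
X_i=\bigcap_{l\le i}O(A_l),\qquad P_i=K\cap I(A_i)\cap X_{i-1},
\end{equation}
where $X_0$ is the whole sphere. The set $P_i$ consists of the points of $K$ whose innermost enclosing ring is $A_i$, so the $P_i$ cover $K$. No ring separates two points of the same $P_i$. Hence $P_i\subset K_{j(i)}$ for some index $j(i)$. Note also that $X_{i-1}$ contains $A_i$, $P_i$ and the set $|z|>1$.

The protocol has $m$ stages, and stage $i$ transports $P_i$. At any moment let $G$ be the composition of the maps $J$ used so far, and let $h$ be the composition of the corresponding homeomorphisms $\hat J$. We obey one rule: \emph{during stage $i$, each working disk is disjoint from the current set $h(O(A_i))$.} By induction, $G=h$ on $X_i$ throughout stage $i$.

In particular, $G$ is always univalent for $|z|>1$, where $G(z)=z+O(1/z)$. We use two classical consequences of the area theorem \cite[Chap.~1]{Pommerenke}. A univalent function $z+\sum_{n\ge1}c_nz^{-n}$ on $|z|>1$ has $|c_n|\le1$, and it takes every value of modulus greater than $2$. Thus at all times
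\begin{equation}
h(O(A_i))\supset G(\{|z|>1\})\supset\{|z|>2\}.
\label{ext}
\end{equation}

At the beginning of stage $i$ we have $G=h$ on $X_{i-1}$. So $h$ is conformal on $A_i$, the ring $h(A_i)$ has the original capacity $\capa A_i$, and its inside contains $G(P_i)$. The earlier stages may have distorted this ring strongly, but they have not changed the cost of widening it. We proceed in three parts.

(i) We widen the ring as in Sec.~\ref{widen}, using at most $652\capa A_i$ steps. The working disks lie in the current ring, so the rule is obeyed and $G(P_i)$ stays in its inside. By Eq.~(\ref{teich}) there are now $\zeta$ and $R_0$ such that $h(I(A_i))\subset\bar D(\zeta,R_0/20)$, while $h(O(A_i))$ avoids $D(\zeta,R_0)$. If $L_i$ steps have been made in total, Eq.~(\ref{lip}) shows that the diameter of $h(I(A_i))$ is at least $2^{-L_i}d$. Hence $R_0\ge2^{-L_i}d$.

(ii) We contract as in Sec.~\ref{contract}, with inner set $G(P_i)$ and outer set $h(O(A_i))$. By Eq.~(\ref{ext}), the current disk $D(\zeta,R)$ always lies in $\bar D(0,2)$. Therefore $R\le2$ and $5\le|b_{j(i)}-\zeta|\le B+2$. According to Eq.~(\ref{rn}), the last condition in Eq.~(\ref{cond}) holds as soon as
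\begin{equation}
\frac{2^{-2^n}}{10}\le\frac{(4/5)^n\,2^{-L_i}d}{33(B+2)^2}.
\end{equation}
This takes $n\le C\log(2+L_i+\Lambda)$ steps.

(iii) We transfer $G(P_i)$ into $\bar D(b_{j(i)},1)$ with one step, as in Sec.~\ref{transfer}. In (ii) and (iii) the working disks lie in $D(\zeta,R)$, so the rule is obeyed.

We must check that the later stages do not move the transferred set far. Let $T$ be the composition of all steps after stage $i$. Both $G$ and $T\circ G$ are univalent for $|z|>1$, so by Eq.~(\ref{ext}) the map $T$ is univalent for $|z|>2$. The coefficient bound applied to $T(2z)/2$ gives
\begin{equation}
|T(z)-z|\le\frac4{|z|-2}\le1,\qquad |z|\ge6 .
\end{equation}
The final image of $P_i$ therefore lies in $\bar D(b_{j(i)},2)$. This proves the inclusion in Eq.~(\ref{collected}).

For the depth, put $Y=2+L+\Lambda$. Summing over the stages gives $L\le CS\log Y$. Since $\log Y\le2\sqrt Y$, it follows that $Y\le C(S+\Lambda)\sqrt Y$, that is, $Y\le C(S+\Lambda)^2$. Inserting this into $L\le CS\log Y$ completes the proof of Eq.~(\ref{collected}).

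\subsection{Making the reference states superattractive}
\label{fix}

We rotate the sphere so that all $z_j$ are finite. Let $K_j'$ be the union of $K_j$ and the closed spherical disk of radius $\delta/4$ around $z_j$. These sets are at least $\delta/2$ apart, and $K_j'\supset D(z_j,\delta/8)$. Appendix~\ref{appB} shows that, after a M\"obius transformation, they have a fence with
\begin{equation}
S\le C\mathcal N,\qquad d\ge c\delta^2 .
\label{fence}
\end{equation}

Given $0<\varepsilon\le1$, choose $w$ with $|z_j+w|\ge4$ for all $j$. We apply Eq.~(\ref{collected}) with $b_j=2(z_j+w)/\varepsilon$, followed by the map $z\mapsto\varepsilon z/2-w$. In the original coordinate this gives a protocol $G$ with
\begin{equation}
G(K_j')\subset\bar D(z_j,\varepsilon).
\label{near}
\end{equation}
We will take $\varepsilon$ to be a small constant times $\delta$. Then $\Lambda\le C\log(1/\delta)$, and since $\mathcal N\le C\delta^{-2}$, the depth of $G$ obeys Eq.~(\ref{main}).

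The points $x_j=G(z_j)$ are close to $z_j$, but need not equal them. Appendix~\ref{appC} provides two short protocols that remove this discrepancy once $\varepsilon$ is below a constant depending on the references. The first one, $E$, has depth at most $k$, sends each $x_j$ exactly to $z_j$, and satisfies $|E'|\le2$ on $\bar D(z_j,\varepsilon)$. The second one, $H$, has depth at most $2k$, depends only on the references, and satisfies
\begin{equation}
|H(y)-z_j|\le C_0|y-z_j|^2
\label{H}
\end{equation}
in a neighborhood of each $z_j$. We define
\begin{equation}
F=H\circ E\circ G .
\end{equation}
Then $F(z_j)=z_j$ and $F'(z_j)=0$. Moreover, $|F(z)-z_j|\le16C_0\varepsilon^2$ on $K_j'$. We choose the constant in $\varepsilon=c\delta$ so that this is at most $\delta/32$.

For $z\in K_j$ let $e_n=8|F^{(n)}(z)-z_j|/\delta$, so that $e_1\le1/4$. The function $F-z_j$ has a zero of order at least two at the center of $D(z_j,\delta/8)$ and is bounded there by $\delta/32$. The Schwarz lemma gives $e_{n+1}\le e_n^2$, whence $e_n\le2^{-2^n}$. This proves Eq.~(\ref{conv}) and the theorem.

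\subsection{Julia sets and general transformations}

Suppose that the sphere is the disjoint union of open sets $\Omega_1,\dots,\Omega_k$, $k\ge2$, and their common boundary $\Gamma$. Choose $z_j\in\Omega_j$ and $\varepsilon>0$. Let $K_j$ consist of the points of $\Omega_j$ at distance at least $\delta$ from $\Gamma$. For sufficiently small $\delta<\varepsilon$, the set $K_j$ contains $z_j$ and comes closer than $\varepsilon$ to every point of the closure of $\Omega_j$. The theorem applies to these sets.

The basin of $z_j$ then contains $K_j$, and its other points are within $\delta$ of $\Gamma$. The Julia set also lies within $\delta$ of $\Gamma$. Conversely, a disk of radius $\varepsilon$ around a point of $\Gamma$ meets two basins, so it meets the Julia set. Hence \emph{the basins and the Julia set of a composition of quadratic maps can be made $\varepsilon$-close to the $\Omega_j$ and to $\Gamma$ in the Hausdorff distance.} This is the shape approximation of Refs.~\cite{Lindsey,BEL,FHLT} within a much smaller class of maps. Unlike Refs.~\cite{BEL,FHLT}, we do not assert that the map is hyperbolic or that it has no other attractors.

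The derivation of Eq.~(\ref{near}) also works with arbitrary targets in place of the $z_j$. Let $\phi$ be any measurable map of the sphere to itself. Divide the sphere into finitely many Borel sets of diameter less than $\varepsilon$. Their preimages under $\phi$ contain disjoint compact sets that exhaust all but an area $\varepsilon$. Sending each compact set close to a point of the corresponding Borel set, we obtain a protocol within $2\varepsilon$ of $\phi$ outside a set of area $\varepsilon$. Thus \emph{protocols approximate every measurable transformation of pure qubit states in measure}, although uniform approximation fails even for $z^3$.

\subsection{A lower bound on the depth}

For a circular boundary, a number of steps logarithmic in $1/\delta$ is enough \cite{KK}. This is not possible in general. In Appendix~\ref{appD} we show that \emph{for every $0<\delta\le1/2$ there are finite sets $K_1\ni0$ and $K_2\ni\infty$, at distance at least $\delta$, such that every protocol with $|F|<1$ on $K_1$ and $|F|>1$ on $K_2$ has depth}
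\begin{equation}
L\ge\frac1{2\delta}-4 .
\label{lower}
\end{equation}
Here $L$ counts all steps made before the final measurement. The condition on $F$ only asks that a measurement in the computational basis be correct with probability greater than $1/2$. The worst-case depth of matching is therefore polynomial in $1/\delta$, with an exponent between $1$ and $2$.

\section{Realization of the matching protocol}
\label{real}

\subsection{Direct implementation}

For every quadratic rational map there is a two-qubit unitary which realizes it when the second qubit is found in $\ket0$. The construction is given in Ref.~\cite{Gilyen} and in Appendix~C of Ref.~\cite{KK}. A protocol of depth $L$ can therefore be run on one two-qubit device that cycles through $L$ settings. Both inputs of every gate are in the same state, and no entanglement has to be preserved from one step to the next.

\subsection{Implementation with a CNOT gate and single-qubit filters}
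\label{cnot}

The entangling gate can also be kept fixed. A CNOT gate followed by the outcome $0$ on its target realizes $f_0(z)=z^2$ \cite{Gisin}. Every quadratic map equals $f_0$ preceded and followed by M\"obius transformations, which move its two critical points and its two critical values to $0$ and $\infty$. For the map (\ref{J}) with $\eta=\tau^2$ this reads
\begin{equation}
\frac{J(z)-a-2\tau}{J(z)-a+2\tau}=\left(\frac{z-a-\tau}{z-a+\tau}\right)^2 .
\end{equation}
Every protocol can thus be written as
\begin{equation}
F=g_L\circ f_0\circ g_{L-1}\circ\dots\circ f_0\circ g_0
\label{normal}
\end{equation}
with M\"obius transformations $g_l$. Each $g_l$ is induced by an invertible $2\times2$ matrix $V_l$ acting on the amplitudes. When scaled to norm one, $V_l$ is a Kraus operator of a two-outcome measurement, that is, a single-qubit filter. All information about the regions and the references is contained in these filters.

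\subsection{Success probability}

The two output amplitudes of a step are quadratic forms in the input amplitudes without a nontrivial common zero. The success probability $\mathcal P_l$ of step $l$ is therefore positive for every input, and by compactness it has a positive minimum. If only failed pairs are discarded and replaced, one output qubit consumes on average $\prod_l(2/\mathcal P_l)$ input qubits.

This number is finite, but it is at least $2^L$. By Eq.~(\ref{lower}), a cost exponential in $1/\delta$ is unavoidable for some regions in any pairwise protocol. Our results concern which tasks these protocols can perform, and at what depth. We claim no advantage over state tomography in the number of copies.

\subsection{Initial noise}

In the realization (\ref{normal}), a filter maps a density matrix $\varrho$ to $V_l\varrho V_l^\dagger$, up to normalization. The CNOT step acts as
\begin{equation}
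\varrho_{\mu\nu}\longmapsto\frac{\varrho_{\mu\nu}^2}{\varrho_{00}^2+\varrho_{11}^2}.
\label{mixed}
\end{equation}
These maps are smooth on the closed Bloch ball, and the derivative of (\ref{mixed}) vanishes in all three directions at the two poles.

Since $F'(z_j)=0$, the chain rule shows that the orbit of $z_j$ enters one of the factors $f_0$ at $0$ or $\infty$. The derivative of the full mixed-state map $\mathcal F$ therefore vanishes at the pure reference state $\varrho_j$. Near this state,
\begin{equation}
\|\mathcal F(\varrho)-\varrho_j\|\le C_F\|\varrho-\varrho_j\|^2,
\end{equation}
with a constant that depends on the protocol. The basin of $\varrho_j$ is consequently open in the Bloch ball, and it contains the compact set $K_j$. Hence there is a positive noise level below which every state near $K_j$ is both matched and purified to $\varrho_j$. We do not estimate this level.

\section{Conclusion}
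\label{concl}

We have extended quantum state matching from a circular neighborhood to any finite family of disjoint compact regions with freely chosen reference states, while still acting only on pairs of identical qubits. The protocol treats the rings between the regions from the innermost outward. It widens each ring, contracts what the ring encloses, and transfers it toward its reference state. Conformal invariance of the capacity keeps the total depth polynomial in the inverse distance between the regions. A periodic sequence of gates replaces the single gate of the circular case. Alternatively, one fixed CNOT gate and tunable filters suffice.

We have not determined the exact exponent of the worst-case depth, which lies between the bounds (\ref{lower}) and (\ref{main}). The constants in our construction have not been optimized, and it would be useful to know which regions admit protocols as short as those for a circle.

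\appendix

\section{Decrease of the capacity in one step}
\label{appA}

Let $\varphi$ map $1<|w|<e^M$ conformally onto $A$, where $M<2\pi$. The harmonic function $u=M^{-1}\log|\varphi^{-1}|$ has Dirichlet integral $\capa A$. The map $\Phi(\xi)=\varphi(e^{M/2+\xi})$ is univalent for $|\xi|<M/2$, and
\begin{equation}
u(\Phi(\xi))=\frac12+\frac{\operatorname{Re}\xi}{M}.
\end{equation}
By Koebe's one-quarter theorem \cite{Pommerenke}, its image contains the disk $\Delta=D(a,s)$ with $a=\Phi(0)$ and $s=M|\Phi'(0)|/8$. At the center, $|\nabla u(a)|=1/(8s)$. Conformal invariance of the Dirichlet integral gives
\begin{equation}
\int_\Delta|\nabla u|^2\le\frac{\pi(M/2)^2}{M^2}=\frac\pi4 .
\label{A1}
\end{equation}

Conjugation by a similarity preserves the form of Eqs.~(\ref{J}) and (\ref{Jhat}). We may therefore assume that $\Delta$ is the unit disk and that $\nabla u(0)=(1/8,0)$ in the coordinates $z=x+iy$. The function $u_x^2-u_y^2=\operatorname{Re}(u_x-iu_y)^2$ is harmonic, so by the mean value property
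\begin{equation}
\int_\Delta(u_x^2-u_y^2)=\frac\pi{64}.
\label{A2}
\end{equation}

Take $\eta=1/32$ and the working disk $\Delta$. On this disk $\hat J(x+iy)=(1+\eta)x+i(1-\eta)y$, and outside its closure $\hat J$ is conformal. The function $u\circ\hat J^{-1}$ is admissible for the ring $\hat J(A)$. Its Dirichlet integral differs from that of $u$ by
\begin{align}
&\int_\Delta\left(\frac{1-\eta}{1+\eta}u_x^2+\frac{1+\eta}{1-\eta}u_y^2-|\nabla u|^2\right)\notag\\
&\quad=\frac{2\eta}{1-\eta^2}\int_\Delta\left[\eta|\nabla u|^2-(u_x^2-u_y^2)\right].
\end{align}
By Eqs.~(\ref{A1}) and (\ref{A2}) the last integral is at most $-\pi/128$. The prefactor exceeds $1/16$, and Dirichlet's principle yields Eq.~(\ref{drop}).

\section{Construction of a fence}
\label{appB}

Subdivide the faces of a regular octahedron into congruent equilateral triangles and project them radially onto the sphere. The projection is bi-Lipschitz with absolute constants. We choose the subdivision so that the resulting triangles have diameters between $c\delta$ and $\delta/20$.

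Let $v_j$ equal $1$ at all vertices of triangles that meet $K_j'$, and $0$ at the other vertices. Extend it linearly over the flat triangles. Then $v_j=1$ on $K_j'$, and the support of $v_j$ lies within $\delta/10$ of $K_j'$. These supports are disjoint. Put $v=\sum_jv_j$.

Call a triangle \emph{cut} if $v$ is not constant on it. Such a triangle has exactly two edges on which $v$ varies, and the set $1/3\le v\le2/3$ crosses it in a strip joining those edges. Each of these edges belongs to exactly one other cut triangle. The strips therefore join into finitely many disjoint closed annuli. Their interiors are our rings $A_i$, and they do not meet $K'=\bigcup_jK_j'$.

A cut triangle misses $K'$ and lies within $\delta/10$ of it, hence within $\delta/10$ of its boundary. This boundary is covered by $\mathcal N+k$ disks of radius $\delta$, and each triangle has area at least $c\delta^2$. So there are at most $C\mathcal N$ cut triangles, which also bounds the number of rings. The function $3v-1$ is admissible on every ring, and each cut triangle contributes at most a constant to its Dirichlet integral. This integral is the same in the spherical and the Euclidean metric. Thus $S\le C\mathcal N$.

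Since the sphere is connected, there is a point $p$ at distance exactly $\delta/4$ from $K_1'$. It is at least $\delta/4$ away from every $K_j'$, and at least $3\delta/20$ away from the support of $v$. We rotate $p$ to $\infty$. The support then lies in $|z|<14/\delta$, and multiplication by $\delta/14$ brings it into the unit disk. Every boundary curve of a ring has spherical diameter at least $c\delta$, so in the new coordinate $d\ge c\delta^2$.

Finally, any path from a point of $K_j'$ to $p$, or to a point of another set $K_l'$, passes through a zero of $v$. The two endpoints are therefore separated by the level set $v=1/2$. This set is a finite union of disjoint Jordan curves, so one of the curves separates them, and so does the ring containing it. The rings thus form a fence satisfying Eq.~(\ref{fence}).

\section{Exact placement of the fixed points}
\label{appC}

Fix distinct points $a_1,\dots,a_k$ different from all $z_j$. For $\boldsymbol\eta\in\mathbb C^k$ let $E_{\boldsymbol\eta}$ be the composition of the maps $z+\eta_i/(z-a_i)$, $i=1,\dots,k$. A factor with $\eta_i=0$ is the identity and is omitted. The function $E_{\boldsymbol\eta}(y)$ is jointly holomorphic near $\boldsymbol\eta=0$, $y=z_j$, and
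\begin{equation}
\left.\frac{\partial E_{\boldsymbol\eta}(z_j)}{\partial\eta_i}\right|_{\boldsymbol\eta=0}=\frac1{z_j-a_i}.
\end{equation}
This is a Cauchy matrix, hence invertible. By the implicit function theorem, for all $\mathbf x=(x_j)$ near $\mathbf z=(z_j)$ there is $\boldsymbol\eta(\mathbf x)$ such that $E_{\boldsymbol\eta(\mathbf x)}(x_j)=z_j$ for every $j$, and $\boldsymbol\eta(\mathbf x)\to0$ as $\mathbf x\to\mathbf z$. For $\mathbf x$ close enough to $\mathbf z$, the derivative of this map is bounded by $2$ on fixed disks around the $z_j$. This is the protocol $E$.

To construct $H$, we start with the points $z_1,\dots,z_k$ and apply $k$ maps of the form (\ref{square}) with a small $t>0$. In the $i$th map, $\zeta$ is the current image of $z_i$. This map has a critical point at $\zeta$, moves it by $t$, and moves the other $k-1$ points by $O(t^2)$. The composition $Z$ therefore satisfies $Z'(z_j)=0$ and $y_j=Z(z_j)=z_j+O(t)$ for all $j$. We fix $t$ so small that $\boldsymbol\eta(\mathbf y)$ is defined, and set $H=E_{\boldsymbol\eta(\mathbf y)}\circ Z$. Then $H(z_j)=z_j$ and $H'(z_j)=0$, which gives Eq.~(\ref{H}).

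\section{Counting the separable configurations}
\label{appD}

We use a sign-counting argument of the kind familiar from learning theory \cite{GJ}. It rests on Warren's theorem \cite{Warren}: if $N\ge\nu$, then $N$ real polynomials of degree at most $D$ in $\nu$ variables take at most $(4eDN/\nu)^\nu$ sign patterns without zeros.

Choose a maximal set of points with mutual distances at least $\delta$ that contains $0$ and $\infty$, and let $N+2$ be its size. Spherical disks of radius $\delta$ around these points cover the sphere, and each has area $\pi\delta^2$. Hence $N+2\ge4/\delta^2$.

There are $2^N$ ways to divide the points into $K_1\ni0$ and $K_2\ni\infty$. Let $L$ be the smallest depth that suffices for all of them. Shorter protocols can be padded with factors $f_0$, which preserve the conditions $|F|<1$ and $|F|>1$. So every division is realized by a map (\ref{normal}) of depth exactly $L$.

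The matrices $V_0,\dots,V_L$ have $\nu=8(L+1)$ real parameters. For a fixed input, the two unnormalized output amplitudes are polynomials of degree $2^{L+1}-1$ in the matrix entries. The difference of their squared moduli is a real polynomial of degree less than $2^{L+2}$, and its sign decides whether $|F|<1$ or $|F|>1$.

If $x=N/\nu\ge1$, Warren's theorem gives $2^N\le(2^{L+6}x)^\nu$, that is,
\begin{equation}
x\le L+6+\log_2x\le L+7+x/2 .
\end{equation}
Thus $x\le2(L+7)$, which also holds when $x<1$. It follows that
\begin{equation}
\frac4{\delta^2}\le N+2\le16(L+1)(L+7)+2\le16(L+4)^2 .
\end{equation}
At least one division therefore requires the depth stated in Eq.~(\ref{lower}).

\end{document}
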